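\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IC}{\mathbb C}\newcommand{\IP}{\mathbb P}\newcommand{\IQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\boldsymbol q}\newcommand{\bX}{\boldsymbol X}
\newcommand{\e}{\mathrm e}\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}

\title{The Borel plane of the topological string at the K-points of one-parameter Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine, at every genus, the limit of the topological string amplitudes at the K-points of the hypergeometric Calabi-Yau threefolds $X_{3,3}$, $X_{4,4}$ and $X_{6,6}$. It is an explicit modular integral. We show that the resulting series is resurgent, that its Borel singularities lie on the lattice of central charges of the massless D-branes, and that its Stokes constants are the Fourier coefficients of a modular form of weight $-1$. The values $3402$, $1408$, $9984$ and $362$ found numerically by Douaud and Kashani-Poor are four of these coefficients. The derivation takes as input the holomorphic anomaly equations and the standard behavior of the amplitudes under Higgsing.}

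\begin{document}
\maketitle

\section{Introduction}

The genus expansion of the topological string diverges, and the way it diverges appears to encode the BPS spectrum. The singularities of the Borel transform are expected to lie at central charges of D-branes, with Stokes constants given by generalized Donaldson-Thomas (DT) invariants \cite{GKKM,DK1}; see \cite{Gu} for a review. On compact Calabi-Yau threefolds, the analytic evidence comes from the Gopakumar-Vafa formula near points of maximal unipotent monodromy and from the gap at conifold points \cite{PS,GKKM}. Elsewhere, one has relied on numerics.

Douaud and Kashani-Poor \cite{DK1} carried out such a numerical study at the point $z=\infty$ of the thirteen hypergeometric models. For $X_{3,3}$, $X_{4,4}$ and $X_{6,6}$, this point is a K-point. There they found leading singularities at the central charges of massless branes, with Stokes constants $3402$, $1408$ and $362$, and they measured one subleading constant, $9984$. The leading constants occur among large radius invariants, although $X_{6,6}$ offers two competing values, $362$ and $482$. The large radius invariant associated to the subleading constant is $-10032$. The same authors have since related the algebra of alien derivatives to wall-crossing \cite{DK2}, which constrains how Stokes constants jump but does not compute them.

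In this work, we solve for the Borel plane at these three points. We show that the genus $g$ amplitude tends to a modular integral built from a single vector-valued modular form $f$ of weight $-1$ (Theorem \ref{t:limit}). We determine $f$ from geometry, without using any Stokes data (Proposition \ref{p:forms}). We then prove that the limiting series is resurgent and compute its singularity at every point of the massless charge lattice (Theorem \ref{t:borel}). The four measured constants are reproduced, and infinitely many further ones are obtained. For example, the singularities of $X_{3,3}$ and $X_{6,6}$ which were seen in \cite{DK1} but could not be measured have Stokes constants $200232$ and $5480$.

The idea is to realize each model as a Higgs branch of a K3 fibration, in such a way that the K-point lies on the divisor where the base is infinitely large. On that divisor, the amplitudes are known at all genera \cite{MP,PT}. Several ingredients are taken from earlier work. The modular integral for K3 fibrations is due to \cite{AGNT}, and it was evaluated in \cite{MM} by the method of \cite{HM,Bor}. The relation between special pencils of cubics and K3 fibrations appears in \cite{CT}, and hyperconifold transitions are studied in \cite{Dav}. For $X_{3,3}$, the product of $f$ with the discriminant $\Delta$ turns out to be the series of Li and Zhang \cite{LZ} counting special cubic fourfolds. Heterotic strings have been argued to emerge at K-points, with a modular counting function for the light states \cite{HMWW,MWW}, and heterotic duals of our three models have recently been proposed \cite{AMW}. We expect $f$ to be their new supersymmetric index. We have not made this comparison, and we claim no priority for the modular forms as such. To our knowledge, the all-genus limit and its Borel analysis are new.

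Two limitations should be stated at the outset. First, the limit of the amplitudes is derived from two standard but in general unproven properties of the topological string, Inputs A and B below. Only the Borel analysis of the limiting series is unconditional. Second, the limit $z\to\infty$ is taken at each genus before the Borel transform. We do not prove estimates uniform in the genus at finite $z$.

The paper is organized as follows. Section \ref{s:top} states our inputs. Section \ref{s:K} embeds the K-points in the moduli spaces of K3 fibrations. In Section \ref{s:amp}, we compute the limit of the amplitudes. Section \ref{s:borel} contains the Borel analysis and the comparison with \cite{DK1}. We conclude in Section \ref{s:concl}.

\section{The topological string free energy}\label{s:top}

\subsection{Changing frames}

We write $\cF=\sum_g\cF_g g_s^{2g-2}$ for the free energy in a holomorphic limit. The periods $Z_\gamma$ are normalized such that the Gromov-Witten coupling is $\lambda=2\pi g_s/X^0$, with $X^0$ the D0-brane period. The instanton action of \cite{DK1} is then $\cA_\gamma=2\pi\ii Z_\gamma$, up to sign. A frame is a Lagrangian subspace of the complexified charge lattice. Its periods are called A-periods.

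\paragraph{Input A.} \emph{For the threefolds considered here, the Gromov-Witten potentials are the large radius limits of a solution of the holomorphic anomaly equations \cite{BCOV}. The holomorphic ambiguities are rational functions on the moduli space of the mirror, with poles only on the discriminant and the toric boundary.}

\medskip
This is the setting in which the amplitudes of \cite{HKQ,DK1} are defined. We use it through the following consequences \cite{BCOV,ABK}. Away from the divisors just named, $\cF_g$ is holomorphic wherever the A-periods are local coordinates. The amplitudes are covariant under monodromy. Finally, $\Psi=\e^{\cF}$, with the term $(1-\chi/24)\log X^0$ included in $\cF_1$, changes between frames as a wave function. The Gaussian integrals involved are understood via their Feynman expansion.

\subsection{Passing to a Higgs branch}

Set $(2\sin\frac z2)^{-2}=\sum_{h\ge0}a_hz^{2h-2}$, and define
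\begin{equation}
 \cG(W)=\sum_{h\ge2}a_h\,(2h-3)!\Big(\frac{2\pi}{W}\Big)^{2h-2},\qquad
 \cG^+(W)=\cG(W)-\Big(\frac{W^2}{8\pi^2}+\frac1{12}\Big)\log W .
\end{equation}
A light hypermultiplet of charge $\delta$ contributes the gap term $\cG^+(\cA_\delta/g_s)$ to $\cF$. Let $\widehat X\to X_0\rightsquigarrow X$ be a conifold or hyperconifold transition. Let $\cC$ be the locus in the moduli space of $\widehat X$ where the Higgs branch opens.

\paragraph{Input B.} \emph{Near a generic point of $\cC$, there are $n_H$ mutually local hypermultiplets $\delta_i$ whose periods cut out $\cC$ transversally. In a frame containing the $\delta_i$,}
\begin{equation}\label{e:higgs}
 \cF^{\widehat X}=\sum_{i=1}^{n_H}\cG^+(\cA_{\delta_i}/g_s)+\cF^{\rm reg},\qquad \cF^{\rm reg}|_{\cC}=\cF^X,
\end{equation}
\emph{with $\cF^{\rm reg}_g$ holomorphic. The charge lattice of $X$ consists of the charges local with respect to the $\delta_i$, modulo those in their span.}

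\medskip
Physically, this says that vector multiplet couplings do not depend on hypermultiplet expectation values \cite{GMS}. For a conifold transition, $n_H$ is the number of nodes, and \eqref{e:higgs} follows from Input A and the theorem of Li and Ruan \cite{LR}. Indeed, each exceptional curve contributes $a_g\,\mathrm{Li}_{3-2g}(\e^{2\pi\ii t})$. This equals the gap term plus $a_g\zeta(3-2g)+O(t)$, and the constant accounts for the change in $\chi$. By \cite{LR}, the remaining classes sum at $t=0$ to the invariants of $X$.

For a $\IZ_m$ hyperconifold, whose vanishing cycle is the lens space $L(m,1)$ \cite{Dav}, one has $n_H=m$. The locus $\cC$ is then the orbifold point of the local geometry, and \eqref{e:higgs} is the large $N$ duality of \cite{AKMV} at vanishing 't Hooft couplings. We need this case for $X_{4,4}$ and $X_{6,6}$, and we take it as a physical input.

\section{K-points of hypergeometric models}\label{s:K}

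\subsection{The lattice of massless charges}

Let $X=X_{d,d}$ with $d=3,4,6$. The ambient weights $w_i$ are $(1^6)$, $(1^4,2^2)$ and $(1^2,2^2,3^2)$. At $w=1/z=0$, the Frobenius periods behave as
\begin{equation}
 \varpi_1\sim w^{1/d},\quad \varpi_2\sim\varpi_1\log w,\quad \varpi_3\sim w^{1-1/d},\quad\varpi_4\sim\varpi_3\log w .
\end{equation}
We call the frame with A-periods $\varpi_1,\varpi_2$ the \emph{K-frame}. It is invariant under the monodromy $M_\infty$.

The massless charges are those whose periods contain no logarithm. They form the lattice $\Gamma=\ker(M_\infty^d-1)=\IZ\bq_1+\IZ\bq_2$, with $\bq_1,\bq_2$ as in \cite{DK1}. On $\Gamma$, $M_\infty$ is a rotation of order $d$. As $w\to0$, the period of $m\bq_1+n\bq_2$ is asymptotic to $(m+n\xi^{\pm1})Z_{\bq_1}$, where $\xi=\ii$ for $d=4$ and $\xi=\e^{2\pi\ii/3}$ otherwise.

Let $\Lambda$ be the quotient of the charge lattice by $\Gamma$. It carries the $M_\infty$-invariant symmetric form $(v,v')=\pm\langle v,(M_\infty^d-1)v'\rangle$, with the sign chosen to make it positive. The symplectic pairing identifies $\Gamma$ with $\Lambda^\vee$. On every lattice, we write $Q(\gamma)=\frac12(\gamma,\gamma)$.

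\begin{lemma}\label{l:lattice}
We have $Q(m\bq_1+n\bq_2)=|m+n\xi|^2/d$. Hence $\Lambda=A_2$, $A_1\oplus A_1$, $A_2(2)$ for $d=3,4,6$.
\end{lemma}

\begin{proof}
Up to inversion, $M_\infty$ is tensoring with $\cO(1)$ followed by the conifold monodromy of $\cO$. The numbers $b_k=\chi(\cO,M_\infty^k\cO)$ therefore satisfy $b_k=\chi(\cO(k))-\sum_{0<j<k}b_j\,\chi(\cO(k-j))$. Thus $1-\sum_{k>0}b_kx^k$ is the inverse Hilbert series $\prod_i(1-x^{w_i})/(1-x^d)^2$, which gives $b_d=18,8,4$.

By the expressions for $\bq_i$ in \cite{DK1}, $\cO$ pairs to zero with $\bq_1$, and to $\pm3,\pm2,\pm1$ with $\bq_2$. The basis vector of $\Lambda$ dual to $\bq_2$ hence has norm $2,2,4$. Rotation invariance fixes the rest of the form.
\end{proof}

\subsection{Three K3 fibrations}\label{ss:fib}

Consider the gauged linear sigma models of Table \ref{tab:glsm}, with superpotential
\begin{equation}
 p_A(s_1A_1+s_2A_2)+p_B(s_1B_1+s_2B_2)=\sum_{i=1,2}s_i\,(p_AA_i+p_BB_i).
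\end{equation}
Here $A_i,B_i$ are generic polynomials in the remaining fields. These fields are coordinates on $V=\IP^2\times\IP^2$, on $V=\IP(1^4,2)$, or on the blow-up $V$ of $\IP(1,1,2,2,3)$ along its $\IZ_2$ locus.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & $d=3$ & $d=4$ & $d=6$\\\hline
$s_1,s_2$ & $(1,0,0)$ & $(1,0)$ & $(1,0,0)$\\
coordinates & $x_{1,2,3}:(0,1,0)$ & $x_{1,\dots,4}:(0,1)$ & $x_{1,2}:(0,1,0)$, $y_{1,2}:(0,2,1)$\\
on $V$ & $y_{1,2,3}:(0,0,1)$ & $y:(0,2)$ & $v:(0,3,1)$, $e:(0,0,1)$\\
$p_A$ & $(-1,-2,-1)$ & $(-1,-2)$ & $(-1,-3,-1)$\\
$p_B$ & $(-1,-1,-2)$ & $(-1,-4)$ & $(-1,-6,-3)$\\\hline
$J$ & $\{p_A,p_B\}$ & $\{p_B\}$ & $\{p_B,e\}$\\
$\phi$ & $(-3,1,1)$ & $(-4,1)$ & $(-6,1,0)$\\\hline
$M$ & $\left(\begin{smallmatrix}2&5\\5&2\end{smallmatrix}\right)$ & $\langle4\rangle$ & $U(3)$\\
$n_H$ & $24$ & $2$ & $3$\\\hline
\end{tabular}
\caption{Charges of the fields. The fields in $J$ break the gauge group to the $U(1)$ generated by $\phi$. $M$ is the polarization lattice of the K3 fibers.}\label{tab:glsm}
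\end{table}

One phase is the threefold
\begin{equation}
 Y=\{s_1A_1+s_2A_2=s_1B_1+s_2B_2=0\}\subset\IP^1\times V .
\end{equation}
It avoids the isolated orbifold point of $V$ and is smooth. It is fibered over $\IP^1$ by K3 surfaces with at worst nodes. The general fiber is a $(2,1),(1,2)$ complete intersection, a quartic, or a resolved sextic in $\IP(1,1,2,2)$.

The divisors of $Y$ restrict to the primitive lattice $M$ of rank $r=|J|$ given in the table. For $d=6$, the divisor $E=\{e=0\}$ is ruled over a rational curve of bidegree $(1,3)$ in $\IP^1\times\IP^1$. It meets the general fiber in three $(-2)$-curves. Together with the class $F$ of the $x_i$, it spans $U(3)$, as $F^2=0$, $F\cdot E=3$ and $E^2=-6$.

Setting the fields in $J$ to $1$ leaves the sigma model of $X$, with the special equations
\begin{equation}
 X_0=\{p_AA_1+p_BB_1=p_AA_2+p_BB_2=0\}.
\end{equation}
\begin{itemize}
\item For $d=3$, $X_0$ contains two disjoint planes. It has $12$ nodes on each, where a $2\times3$ matrix of conics drops rank.
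\item For $d=4,6$, $X_0$ is the generic member passing through the $\IZ_m$ orbifold point at which only $p_A$ is non-zero, $m=d/2$. One equation eliminates the other coordinate of weight $m$. What remains is a node in $\IC^4/\IZ_m$ with weights $(1,1,-1,-1)$, that is, a hyperconifold.
\end{itemize}
Both $Y$ and the resolution $\widehat X$ of $X_0$ are birational to $\{A_1B_2=A_2B_1\}\subset V$. They are related by flops, and they share their mirror family and their amplitudes \cite{LR}.

\subsection{Locating the K-point on the large base divisor}

The moduli space of this mirror family is compactified by the secondary fan of the sigma model. We work in the orbifold chart of the cone spanned by the charges of $s$ and of the fields in $J$. Its coordinates are $\sigma$ and $\mu_1,\dots,\mu_r$, and we call its origin $o$.

The divisor $\cD=\{\sigma=0\}$ is the limit in which the base of $Y$ is large. The curve $\cC=\{\mu=0\}$ is the Higgs locus. For $d=3$, the mirror map of the exceptional curves is $\e^{2\pi\ii t_j}=1/(1+\mu_j)$, and for $d=4,6$, $\mu=0$ is the orbifold point of the local geometry. As $s$ has $\phi$-charge $-d$, we have $w\propto\sigma^d$ on $\cC$. The K-point is therefore $o=\cC\cap\cD$.

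The monodromy $T$ around $\cD$ is tensoring with the fiber class, and it restricts to $M_\infty^{\pm d}$ on $\cC$. The charges it fixes are the vertical ones, carried by branes supported on fibers. They form the dual $L^\vee$ of the Mukai lattice $L=U\oplus M$, of signature $(2,r)$. The quotient of the charge lattice by $L^\vee$ is $L$, with the form $\pm\langle v,(T-1)v'\rangle$.

We write the vertical periods as $Z_\gamma=(\gamma,\bX)$ with $\bX\in L_\IC$, and collect dual periods in $\bX^D\in L_\IC$. On $\cD$, $\bX$ becomes the period $\mho$ of the mirror K3 surface, which satisfies $Q(\mho)=0$ and $(\mho,\bar\mho)>0$. Near $\cD$, $\bX^D-\bX\log\sigma/2\pi\ii$ is holomorphic.

\begin{lemma}\label{l:corner}
\begin{enumerate}
\item Every branch of the discriminant through $o$ contains $\cC$.
\item The $\delta_i$ are vertical. Their orthogonal complement in $L$ is $\Lambda$.
\item $\bX$ is holomorphic at $o$, with $\mho_*:=\bX(o)$ a non-zero null vector in $\Lambda_\IC$. The period map of $\cD$ is a local isomorphism at $o$.
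\end{enumerate}
\end{lemma}

\begin{proof}
(1) The secondary fan is the normal fan of the Newton polytope of the discriminant \cite{GKZ}. Only $s$ has negative $\phi$-charge, so every wall meeting the interior of our cone contains $s$. For $d=3,4$ there is no such wall, and the discriminant misses $o$. For $d=6$ there is one, spanned by $s$ and $p_A$, since the charges satisfy $2p_A+s=p_B+e$. The Newton polyhedron at $o$ then has two vertices, $\mu_1^k$ and $\mu_2^k$. The discriminant thus has constant multiplicity along $\cC$, and so does each of its branches.

(2) By (1), $T$ is represented by a loop close to $\cC$, so it permutes the $\pm\delta_i$. Being unipotent, it fixes them. The second claim follows by reducing the pairing $\langle v,(T-1)v'\rangle$ as in Input B.

(3) The vertical periods are single-valued near $o$. After division by a monomial in $\mu$, they are holomorphic at generic points of $\cD$ and $\cC$. By (1) and Hartogs' theorem, they are holomorphic at $o$. Since the $Z_{\delta_i}$ vanish on $\cC$, $\bX(o)\in\Lambda_\IC$.

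For $d=4,6$, $o$ is the Fermat point of the mirror K3 hypersurface. The $\mu_j$ multiply the monomials $x_1x_2x_3x_4$, respectively $x_1x_2y_1y_2$ and $x_1^3x_2^3$. These are independent in the Jacobian ring, so local Torelli applies.

For $d=3$, the periods are series $\sum c_\beta z^\beta$ with $\beta=(k,j_1,j_2)$. Here $z^\beta=\sigma^k\mu_1^{m+1}\mu_2^{n+1}$ and $j_1=-(1+k+2m-n)/3$. The hypergeometric recursion
\begin{equation}
 (j_1+1)^3(j_2+1)^3c_{\beta+\phi}=\pm k^2(k-1)^2(k-2)^2c_\beta
\end{equation}
shows that at fixed $(m,n)$, the series starts at $k=0$, $1$ or $2$. At $m=n=0$, the case $k=0$ is $\varpi_1$, so $\bX(o)\neq0$. The period of an exceptional curve in the first plane starts at $(m,n)=(1,0)$. It is invariant under the monodromy along $\cC$, so $j_1$ is an integer, which forces $k=0$. This period is hence a non-zero multiple of $\mu_1$ to first order at $o$. The same holds for $\mu_2$.
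\end{proof}

We write $N$ for the orthogonal complement of $\Lambda$ in $L$. Orthogonal projection maps $L^\vee$ onto $\Lambda^\vee=\Gamma$.

\section{The amplitudes at the K-point}\label{s:amp}

\subsection{Fiber invariants}

Let $q=\e^{2\pi\ii\tau}$, $\tau=\tau_1+\ii\tau_2$, and
\begin{equation}
 K(\tau,z)=\frac1{(2\sin\frac z2)^2}\prod_{n\ge1}\frac{(1-q^n)^4}{(1-q^n\e^{\ii z})^2(1-q^n\e^{-\ii z})^2},\qquad
 K(\tau,z)\,\e^{-z^2/4\pi\tau_2}=\sum_{g\ge0}\widehat K_g(\tau)z^{2g-2}.
\end{equation}
The function $\widehat K_g$ is modular of weight $2g$.

We use the following theorem \cite{MP,PT}. The Noether-Lefschetz series of $Y$, divided by $\Delta=\eta^{24}$, is a modular form $f^L=(f^L_\gamma)_{\gamma\in L^\vee/L}$ of weight $-1-r/2$ for the Weil representation. The exponents of $f^L_\gamma$ lie in $Q(\gamma)+\IZ$. They exceed $-1$, except for the term $-2q^{-1}$ in $f_0^L$. Let $c(\gamma)$ and $c(\gamma;z)$ be the coefficients of $q^{Q(\gamma)}$ in $f^L_\gamma$ and in $f^L_\gamma K$. Then the curves in the fibers contribute
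\begin{equation}\label{e:kkv}
 \sum_{\beta\in M^\vee,\ \beta>0}\ \sum_{k\ge1}\frac1k\,c(\beta;k\lambda)\,\e^{2\pi\ii k\beta\cdot t}
\end{equation}
to the Gromov-Witten free energy of $Y$. Moreover, $c(0)=-\chi(Y)$.

\subsection{The large base limit in an arbitrary frame}

A null vector $n\in L_\IC$ with $(\mho,n)\ne0$ defines a frame. Its A-periods are $X^S=(n,\bX^D)$ and $(\gamma,\bX)$ for $\gamma\in n^\perp$.

Write elements of $L_\IC$ as $P=(X^0,X,p)$, with $Q(P)=Q(X)-X^0p$. The large radius frame corresponds to $n_0=(0,0,-1)$. In this frame, the volume $S=X^S/X^0$ of the base enters $\cF$ through terms of order $\sigma$ and through the classical terms. As $c_2(Y)$ has degree $24$ on the fiber, the latter are $-2\pi\ii S\,(Q(X)/g_s^2+1)$. Dropping the terms of order $\sigma$, we can therefore write
\begin{equation}\label{e:quadric}
 \Psi=\int\dd p\;\e^{-2\pi\ii pX^S/g_s^2}\;\delta\big(Q(P)+g_s^2\big)\,\e^{G(P)} .
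\end{equation}
Here $G$ is the sum of \eqref{e:kkv} at $t=X/X^0$, the constant maps, the remaining classical terms, and a multiple of $\log X^0$.

Equation \eqref{e:quadric} presents $\Psi$ as the Fourier transform along $n_0$ of a distribution on a quadric in $L_\IC$. The wave function in the frame $n$ is then the Fourier transform of the same distribution along $n$. The delta function localizes this integral at
\begin{equation}
 P=\mho-g_s^2\nu,\qquad\nu=\frac n{(\mho,n)} .
\end{equation}
The exponential prefactor and the Jacobian only affect genus $0$ and $1$. Hence, for $g\ge2$, the amplitude in the frame $n$ tends on $\cD$ to the function $G_g$ defined by
\begin{equation}
 G(\mho-g_s^2\nu)=\sum_gG_g(\mho,\nu)\,g_s^{2g-2}.
\end{equation}

The terms we dropped do not contribute to this limit. The Jacobian between the two sets of A-periods is triangular and independent of $S$ at leading order. The propagators and vertices of the change of frame thus grow at most polynomially in $S$, and each Feynman diagram containing a dropped term is $O(\sigma\log^k\sigma)$ for some $k$.

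The choice of $\bX^D$ is ambiguous by $\bX^D\to\bX^D+C\bX$ with $C$ symmetric. This adds a quadratic polynomial over $g_s^2$ to $G$, and leaves $G_g$ unchanged for $g\ge3$. By Input A, these $G_g$ are therefore invariant under the monodromy group of $\cD$. This group acts on $L$ through a finite index subgroup of $O(L)$, as the period map is dominant.

The following proposition is a version of the results of \cite{AGNT,MM}. We include a proof because we need it in this precise form.

\begin{proposition}\label{p:theta}
Let $\nu=\bar\mho/(\mho,\bar\mho)$ and $u=4\pi\tau_2(\gamma,\nu)$. For $g\ge3$, $G_g(\mho,\nu)$ equals
\begin{equation}\label{e:Phi}
 \Phi_g=\frac12\int_{\mathfrak F}\frac{\dd^2\tau}{\tau_2}\,\widehat K_g\sum_{\gamma\in L^\vee}f^L_\gamma\,q^{-Q(\gamma)}\,\e^{-u(\gamma,\mho)}(-\ii u)^{2g-2}.
\end{equation}
Here $\mathfrak F$ is the fundamental domain of $SL(2,\IZ)$, and $\tau_1$ is integrated first.
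\end{proposition}

\begin{proof}
Set $\mho=(1,t,Q(t))$ with $t=x+\ii y$ and $y$ large. We unfold the integral as in \cite[Theorem 7.1]{Bor}. The zero orbit is independent of $x$. For the others, we use
\begin{equation}
 \e^{-u(\gamma,\mho)}\sum_g\widehat K_g\,(-\ii g_su)^{2g-2}=\e^{-u(\gamma,P)}K(\tau,-\ii g_su).
\end{equation}
They sum to the coefficient of $g_s^{2g-2}$ in
\begin{equation}
 \frac12\sum_{k\ne0}\sum_{\beta\in M^\vee}\int_{\mathbb R}\dd m\,\e^{2\pi\ii km}\int_0^\infty\frac{\dd\tau_2}{\tau_2}\,\e^{-u(\gamma,P)}\,c(\beta;-\ii g_su),\qquad\gamma=(0,\beta,m).
\end{equation}
The term $\beta=0$ is again independent of $x$.

For $\beta\neq0$, write $c(\beta;z)=\sum_hc_hz^{2h-2}$ and $(\gamma,P)=P^0(\beta\cdot t'-m)$, where $P=P^0(1,t',*)$. The $\tau_2$ integral gives $c_h\,(2h-3)!\,(-\ii g_s/(\gamma,P))^{2h-2}$. For $\beta\cdot y>0$, the $m$ integral vanishes unless $k>0$, in which case the residue is
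\begin{equation}
 \frac{c_h}k\Big(\frac{2\pi kg_s}{P^0}\Big)^{2h-2}\e^{2\pi\ii k\beta\cdot t'} .
\end{equation}
For $h=0,1$, the $\tau_2$ integral converges at the orders $g\ge3$ which we retain. It gives the corresponding orders of $\frac12c_0g_s^{-2}(\gamma,P)^2\log(\gamma,P)$ and $-c_1\log(\gamma,P)$, and integration by parts in $m$ leads to the same expression. The terms $(-\beta,-k)$ cancel the factor $\frac12$. We obtain exactly \eqref{e:kkv} evaluated at $P$.

The difference $E=\Phi_g-G_g$ is thus polynomial in $x$. It is also periodic, hence independent of $x$. Consider the subalgebra of $\mathfrak{so}(2,r)$ which annihilates the real analytic function $E$. It is normalized by the monodromy group, so it is an ideal by Borel's density theorem. It contains the translations in $x$, so it is all of $\mathfrak{so}(2,r)$. In particular, $E$ is invariant under phase rotations of $\mho$. But $E$ has weight $2-2g\neq0$ under these rotations, so $E=0$.
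\end{proof}

\subsection{Restricting to the K-point}

Contracting $f^L$ with the theta series of $N$ yields a modular form of weight $-1$ for the lattice $\Lambda$,
\begin{equation}\label{e:contract}
 f_\gamma=\sum_{\delta\in N^\vee:\ \gamma+\delta\in L^\vee}f^L_{\gamma+\delta}\,q^{-Q(\delta)},\qquad\gamma\in\Gamma .
\end{equation}
Its coefficient of $q^{Q(\gamma)}$ is the finite sum
\begin{equation}\label{e:Omega}
 \Omega(\gamma)=\sum_{\delta}c(\gamma+\delta).
\end{equation}
From now on, $\cA_\gamma$ for $\gamma\in\Gamma$ denotes the leading term of the action, proportional to $\varpi_1$.

\begin{theorem}\label{t:limit}
Assume Inputs A and B. For every $g\ge2$, the amplitude of $X_{d,d}$ in the K-frame satisfies $\varpi_1^{2g-2}(\cF_g-\cF_g^\infty)\to0$ as $w\to0$, where
\begin{equation}\label{e:main}
 \boxed{\ \cF_g^\infty=\frac12\int_{\mathfrak F}\frac{\dd^2\tau}{\tau_2}\,\widehat K_g(\tau)\sum_{0\neq\gamma\in\Gamma}f_\gamma(\tau)\,\bar q^{\,Q(\gamma)}\Big(\frac{8\pi^2Q(\gamma)\,\tau_2}{\cA_\gamma}\Big)^{2g-2}.\ }
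\end{equation}
Moreover, for $0\ne\delta\in L^\vee\cap N_\IQ$, $c(\delta)$ is the number of $i$ with $\delta_i=\pm\delta$.
\end{theorem}

\begin{proof}
\emph{The frame.} Take $n_*=\bar\mho_*$. Since $N\subset n_*^\perp$, this frame contains the $\delta_i$. The two null lines of $\Lambda_\IC$ are the eigenlines of $M_\infty$. On $\cC$, therefore, $(n_*,\bX)\propto\varpi_1$ and $(\bar n_*,\bX)\propto\varpi_3$. The period $X^S$ is a combination of $\varpi_1,\varpi_2,\varpi_3$, and a shift by $C$ removes $\varpi_3$. The frame $n_*$ thus reduces to the K-frame.

\emph{Regularity at $o$.} The frame is invariant under all local monodromies. By Lemma \ref{l:corner}(3), the Jacobian of its A-periods with respect to $\log\sigma$, the $\mu_j$ and the overall scale does not vanish at $o$. Hence $\cF_g^{\rm reg}$ is holomorphic near $o$, away from $\cD$ and from divisors which contain $\cC$. It extends across $\cD$, because it has a finite limit there. It extends across each of the other divisors, because it is holomorphic at a generic point of $\cC$. So $\cF_g^{\rm reg}$ is holomorphic at $o$. We may therefore compute its limit along $\cC$ by restricting to $\cD$ first.

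\emph{Evaluation on $\cD$.} Let $g\ge3$. The terms of \eqref{e:Phi} which can be singular at $\mho_*$ are those with $\gamma=\delta\in L^\vee\cap N_\IQ$, $\delta\ne0$. As $Q(\delta)<0$, we have $c(\delta;z)=c(\delta)(2\sin\frac z2)^{-2}$, and this vanishes unless $Q(\delta)\ge-1$. Extend the integral of these terms from $\tau_2\ge1$ to $\tau_2>0$. The result is the coefficient $\Sigma_g(\mho,\nu)$ of $g_s^{2g-2}$ in
\begin{equation}
 \frac12\sum_\delta c(\delta)\,\cG^+\big(2\pi\ii(\delta,P)/g_s\big).
\end{equation}
The rest of each $\delta$-term is an integral over a bounded region. It is real analytic, and it vanishes at $\mho_*$ because of the factor $(\delta,\nu)^{2g-2}$. Thus $\Phi_g-\Sigma_g$ is real analytic at $\mho_*$.

At $\mho_*$, we have $(\gamma,\mho)(\gamma,\nu)=Q(\gamma_\Lambda)$, with $\gamma_\Lambda$ the projection of $\gamma$ to $\Gamma$. Summing over the component along $N$ produces \eqref{e:contract}, and the value of $\Phi_g-\Sigma_g$ is \eqref{e:main}.

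A real analytic function of $\mho$ extends to a holomorphic function of $(\mho,n)$ near $(\mho_*,n_*)$. By Proposition \ref{p:theta}, this extension is $G_g-\Sigma_g$. Now set $n=n_*$. Then $(\delta,P)=(\delta,\mho)$, and $\Sigma_g$ is a sum of plain gap terms with multiplicities $c(\delta)$. These must agree for all $g\geq3$ with the gap terms in \eqref{e:higgs}, which proves the last claim. Hence $\cF_g^{\rm reg}=G_g-\Sigma_g$ on $\cD$, and its value at $o$ is \eqref{e:main}.

\emph{Genus two.} The K-frame is $M_\infty$-invariant, so $\cF_2$ is single-valued in $w$. The finite limit of $\varpi_1^2\cF_2$ must then vanish, as $\varpi_1^2$ is not single-valued. The integral \eqref{e:main} also vanishes, because $f$ is rotation invariant by Proposition \ref{p:forms} below.
\end{proof}

\subsection{Determining the modular forms}

Let $\theta_\gamma=\sum_{\gamma'\in\gamma+\Lambda}q^{Q(\gamma')}$. Let $\partial=12q\frac{\dd}{\dd q}-kE_2$ denote the Serre derivative on forms of weight $k$.

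\begin{proposition}\label{p:forms}
The form $f$ is given by
\begin{align}
 X_{3,3}:&\quad 2\Delta f=-3E_4E_6\,\theta+E_4^2\,\partial\theta,\nonumber\\
 X_{4,4}:&\quad 36\Delta f=-38E_4E_6\,\theta+19E_4^2\,\partial\theta-5E_6\,\partial^2\theta,\label{e:forms}\\
 X_{6,6}:&\quad 144\Delta f=-89E_4E_6\,\theta+49E_4^2\,\partial\theta-25E_6\,\partial^2\theta+5E_4\,\partial^3\theta.\nonumber
\end{align}
\end{proposition}

\begin{proof}
A form of negative weight is determined by its polar part. The operator $\partial^j$ multiplies a leading term $q^{s/12}$ of $\theta_\gamma$ by $(s-1)(s-3)\cdots(s-2j+1)$. This shows that the polar terms of the expressions \eqref{e:forms} are as follows: $-2q^{-1}$ in the zero class; $-2q^{-1/2}$ in the classes with $Q\equiv\frac12$, for $d=4,6$; and $-2q^{-1/3}$ in the classes with $Q\equiv\frac23$, for $d=6$. We check that \eqref{e:contract} has the same polar terms. The term $-2q^{-1}$ is inherited from $f^L$ in all cases.

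\emph{$d=3$.} The only other possible polar term is $xq^{-2/3}$. It would add $x(E_4E_6\theta+E_4^2\partial\theta)/12\Delta$ to $f$, making the constant term $144-54x$. By Theorem \ref{t:limit}, the constant term is $\Omega(0)=-\chi(Y)+2n_H=-\chi(X)=144$. Hence $x=0$.

\emph{$d=4$.} The glue group $L/(\Lambda\oplus N)$ is cyclic and embeds in $\IZ_2^2$. As $L$ and $\Lambda$ have discriminant $4$ and $N$ is even, this forces $N=\IZ a$ with $(a,a)=-4$. The glue vector combines $a/2$ with the class $Q\equiv\frac12$ of $\Lambda$.

The polar exponents of $f^L$ are $-1$, $-\frac78$ and $-\frac12$. The second counts unigonal fibers. There are none, since the $x_i$ have no common zero on $Y$. The third has coefficient $c(a/2)=n_H=2$, as $\pm a/2$ are the only non-zero vectors of $L^\vee\cap N_\IQ$ with $Q\ge-1$. Since $-Q(ja/4)=j^2/8$, \eqref{e:contract} contains no term $q^{-3/4}$. The coefficient of $q^{-1/2}$ is $2\cdot(-2)+2=-2$, coming from $\delta=\pm a/2$ and $\delta=0$.

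\emph{$d=6$.} We first identify $N$. Modulo $3$, the form on $L=U\oplus U(3)$ has rank two and the form on $\Lambda=A_2(2)$ has rank one. In a non-degenerate plane, no non-zero isotropic vector is orthogonal to a non-isotropic one. The radical of $\Lambda/3\Lambda$ hence lies in that of $L/3L$, and the glue group has no $3$-part. As $L$ has odd discriminant, the glue group is the full $2$-part $\IZ_2^2$ of $\Lambda^\vee/\Lambda$. So $N$ has discriminant $12$, and matching the $2$-parts of the discriminant forms gives $N=A_2(-2)$.

Thus $N^\vee$ has six vectors for each of the values $-Q=\frac16,\frac12,\frac23$, of orders $6,2,3$ in $N^\vee/N$. Also, $L^\vee\cap N_\IQ=2N^\vee$.

Besides $-1$, $f^L$ has the polar exponents $-\frac23$ and $-\frac13$, each in one pair of opposite classes. The first has coefficient $1$, since the six shortest vectors of $2N^\vee$ account for $n_H=3$ hypermultiplets. The second belongs to the class $\beta$ of the rulings of $E$, which has $Q(\beta)=-\frac13$. These curves form a family over $\IP^1$, so $c(\beta)=-2$.

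The term $-2q^{-1}$ enters \eqref{e:contract} only if $\gamma+\delta\in L$, that is, only if $\gamma$ and $\delta$ have trivial $3$-part. There is therefore no term $q^{-5/6}$, and the coefficient of $q^{-1/3}$ is $c(\beta)=-2$. In each class of order two, the coefficient of $q^{-1/2}$ is $2\cdot(-2)+2\cdot1=-2$. It comes from two vectors with $-Q=\frac12$ and two with $-Q=\frac16$.
\end{proof}

The class of $\gamma$ is determined up to symmetry by $Q(\gamma)$ modulo $1$, so we may label the components of $f$ by this value. Multiplying out the series in \eqref{e:forms} gives
\begin{align}
X_{3,3}:\quad & f_0=-2q^{-1}+144+200232\,q+\dots, && f_{1/3}=3402\,q^{1/3}+999216\,q^{4/3}+\dots\nonumber\\[3pt]
X_{4,4}:\quad & f_0=-2q^{-1}+144+176032\,q+\dots, && f_{1/4}=1408\,q^{1/4}+583424\,q^{5/4}+\dots\nonumber\\
 & f_{1/2}=-2q^{-1/2}+9984\,q^{1/2}+\dots\label{e:exp}\\[3pt]
X_{6,6}:\quad & f_0=-2q^{-1}+120+\dots, && f_{1/6}=362\,q^{1/6}+226296\,q^{7/6}+\dots\nonumber\\
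 & f_{1/2}=-2q^{-1/2}+5480\,q^{1/2}+\dots, && f_{2/3}=-2q^{-1/3}+17096\,q^{2/3}+\dots\nonumber
\end{align}
As an example, for $X_{6,6}$ we have $\theta_{1/6}=q^{1/6}(1+2q+\dots)$. The coefficients of $q^{7/6}$ in $E_4E_6\theta$, $E_4^2\partial\theta$, $E_6\partial^2\theta$ and $E_4\partial^3\theta$ are $-262$, $530$, $1126$ and $6198$. They combine to $52128/144=362$.

\section{The Borel plane}\label{s:borel}

\subsection{Singularities and Stokes constants}

We follow the conventions of \cite{DK1}. The Borel transform is $\widehat\cF=\sum_g\cF_g\zeta^{2g-2}/(2g-2)!$, and a singularity with trans-series $\mathcal T$ contributes $\ii\mathcal T$ to the discontinuity of the Borel sum. For $0\neq\gamma\in\Gamma$, define
\begin{equation}
 W_\gamma=\frac{\cA_\gamma}{g_s}+\frac{4\pi^2Q(\gamma)}{\cA_\gamma}\,g_s,\qquad\overline\Omega(\gamma)=\sum_{\ell|\gamma}\frac{\Omega(\gamma/\ell)}{\ell^2}.
\end{equation}
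The function $W_\gamma$ is additive in $\gamma$, because $Q(\gamma)\propto|\cA_\gamma|^2$.

\begin{theorem}\label{t:borel}
Let $\cF^\infty=\sum_{g\ge2}\cF_g^\infty g_s^{2g-2}$ be defined by \eqref{e:main} and \eqref{e:forms}. For every $R>0$,
\begin{equation}\label{e:decomp}
 \cF^\infty=\frac12\sum_{0<|\cA_\gamma|<R}\Omega(\gamma)\,\cG(W_\gamma)+H_R,
\end{equation}
where the Borel transform of $H_R$ is holomorphic for $|\zeta|<R$. The Borel transform of $\cF^\infty$ continues analytically along every path avoiding the points $\cA_\gamma$, $0\ne\gamma\in\Gamma$. The trans-series attached to $\cA_\gamma$ is
\begin{equation}\label{e:trans}
 \frac{\overline\Omega(\gamma)}{2\pi}\,(1+W_\gamma)\,\e^{-W_\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Large charges.} For $\tau\in\mathfrak F$, the non-zero poles of $K(\tau,z)$ satisfy $|z|\ge2\pi$. Cauchy's estimate on $|z|=\pi$ gives $|\widehat K_g|\le C\pi^{-2g}$, uniformly in $\tau$. We also have $|f_\gamma|\le C\e^{2\pi\tau_2}$.

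For $Q=Q(\gamma)\ge4$ and $\tau_2\ge\sqrt3/2$, the inequality $2\pi\tau_2(Q-1)\ge\pi\tau_2Q+Q$ holds. The term $\gamma$ of \eqref{e:main} is thus bounded by
\begin{equation}
 C\,\e^{-Q}\,(2g-3)!\,(8/|\cA_\gamma|)^{2g-2},
\end{equation}
with $C$ independent of $g$ and $\gamma$. The terms with $Q\ge4$ and $|\cA_\gamma|\ge8R$ therefore sum to $O((2g-3)!\,R^{-2g})$. We absorb them in $H_R$.

\emph{A fixed charge.} Finitely many $\gamma$ remain. For each of them we may discard terms of size $O(C^g)$, as these have entire Borel transform. This disposes of the region $\tau_2\le1$.

For $\tau_2\ge1$, the $\tau_1$ integral extracts the coefficient $\sum_hc_hz^{2h-2}$ of $q^Q$ in $f_\gamma K$, multiplied by $\e^{-4\pi Q\tau_2}$. For $g\ge3$, we can extend the $\tau_2$ integral to $0$ at a cost $O(C^g)$. The result is
\begin{equation}\label{e:term}
 \frac12\Big(\frac{2\pi}{\cA_\gamma}\Big)^{2g-2}\sum_{h+j=g}c_h\,(-Q)^j\,\frac{(2h-3+j)!}{j!}.
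\end{equation}
The terms $h=0,1$ are $O(C^g)$.

All coefficients of positive powers of $q$ in $K$ are trigonometric polynomials in $z$. Hence $c_h=\Omega(\gamma)a_h+O(C^h/(2h-2)!)$. The error contributes $O(C^g)$, because $(2h-3+j)!/j!\le2^{2h+j}(2h-3)!$. By the binomial theorem, what is left of \eqref{e:term} is the coefficient of $g_s^{2g-2}$ in $\frac12\Omega(\gamma)\cG(W_\gamma)$.

\emph{The building block.} The series $\cG(W)$ is the asymptotic expansion of
\begin{equation}
 \int_0^\infty\frac{\dd z}z\Big(\frac1{(2\sin\frac z2)^2}-\frac1{z^2}-\frac1{12}\Big)\e^{-zW/2\pi}.
\end{equation}
The integrand is meromorphic. Its pole at $z=2\pi\ell$ gives the trans-series $(1+\ell W)\e^{-\ell W}/2\pi\ell^2$, as in \cite{PS}.

We now use the composition rule of resurgence theory \cite{Sauzin}. Substituting $g_s^{-1}\to g_s^{-1}+\chi(g_s)$, with $\chi$ convergent and $\chi(0)=0$, acts on the Borel plane through convolutions with entire functions. It creates no new singularities, and it acts on each trans-series by the same substitution. So $\cG(W_\gamma)$ is singular only at $\ell\cA_\gamma$, $0\neq\ell\in\IZ$. The terms with $|\cA_\gamma|\ge R$ can be absorbed in $H_R$, and \eqref{e:decomp} follows.

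Since $R$ is arbitrary, we obtain the continuation along every path. Collecting the contributions of $\pm\gamma/\ell$ at $\cA_\gamma$ gives \eqref{e:trans}.
\end{proof}

The Stokes constant of the charge $\gamma$ is thus $\Omega(\gamma)$. Multiple covers enter exactly as they do in the rational DT invariants, in agreement with the proposal of \cite{DK2}.

\subsection{Frames containing a massless period}

The numerics of \cite{DK1} are performed in frames whose A-periods are a massless period $Z_{\gamma_0}$ and a logarithmic period. We can transform to such a frame exactly.

By Input B, the limiting wave function of $X$ again has the form \eqref{e:quadric}, with $L$ replaced by $\Lambda$. The function $G$ equals $\cF^\infty$, up to a multiple of $\log X^0$ and a quadratic term. It lives on the conic $Q(P)=-g_s^2$ in $\Lambda_\IC$, on which $2\pi\ii(\gamma,P)/g_s=W_\gamma$.

The new frame is reached by Fourier transforming along the direction orthogonal to $\gamma_0$. This localizes at the point of the conic near $\mho$ with $(\gamma_0,P)=Z_{\gamma_0}$. Define the convergent series $\tilde g_s=g_s+O(g_s^3)$ by
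\begin{equation}
 W_{\gamma_0}(\tilde g_s)=\cA_{\gamma_0}/g_s .
\end{equation}
The limiting free energy in the new frame is then $\cF^\infty(\tilde g_s)$, plus terms from the exponential prefactor, the Jacobian and the genus $0$ and $1$ parts of $G$. These terms are convergent series in $g_s$, with coefficients affine in $\log w$. They do not affect the Borel singularities.

By the composition rule, the positions of the singularities and the Stokes constants are the same as in the K-frame. For $\gamma$ parallel to $\gamma_0$, \eqref{e:trans} becomes
\begin{equation}
 \frac{\overline\Omega(\gamma)}{2\pi}\Big(1+\frac{\cA_\gamma}{g_s}\Big)\e^{-\cA_\gamma/g_s}.
\end{equation}
This is the truncated trans-series which \cite{GKKM,DK1} conjecture whenever the action is an A-period. In the limit we consider, it is a consequence of \eqref{e:main}.

\subsection{Comparing with the numerical data}

Table \ref{tab:stokes} lists the first Stokes constants, which are read off from \eqref{e:exp} and Lemma \ref{l:lattice}.

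\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
model & charge & $Q(\gamma)$ & $\Omega(\gamma)$ & numerical value in \cite{DK1}\\\hline
$X_{3,3}$ & $\bq_1$ & $1/3$ & $3402$ & $3402$\\
 & $\bq_1-\bq_2$ & $1$ & $200232$ & seen, not measured\\
 & $2\bq_1$ & $4/3$ & $999216$ & \\\hline
$X_{4,4}$ & $\bq_1$ & $1/4$ & $1408$ & $1408$\\
 & $\bq_1+\bq_2$ & $1/2$ & $9984$ & $9984$\\
 & $2\bq_1$ & $1$ & $176032$ & \\
 & $2\bq_1+\bq_2$ & $5/4$ & $583424$ & \\\hline
$X_{6,6}$ & $\bq_1$ & $1/6$ & $362$ & $362$\\
 & $\bq_1-\bq_2$ & $1/2$ & $5480$ & seen, not measured\\
 & $2\bq_1$ & $2/3$ & $17096$ & \\
 & $3\bq_1+\bq_2$ & $7/6$ & $226296$ & \\\hline
\end{tabular}
\caption{Stokes constants at the K-points. Each value applies to all charges with the same $Q(\gamma)$.}\label{tab:stokes}
\end{table}

\paragraph{Comments}
\begin{itemize}
\item All four measured values are reproduced. None of them entered the derivation, so they test Inputs A and B.
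\item For $d=4,6$, the constant term of $f_0$ was not used to fix $f$. It comes out as $144$ and $120$, which is $-\chi(X)$, as \eqref{e:Omega} requires.
\item For $d=3$, the components of $\Delta f$ are $-2+192q+196272q^2+\dots$ and $3402q^{4/3}+917568q^{7/3}+\dots$, as in \cite{LZ}. The leading Stokes constant is thus the degree of the divisor of cubic fourfolds containing a plane.
\item Since $\Omega(\gamma)$ depends only on $Q(\gamma)$, it is constant on the orbits of $M_\infty$, as observed in \cite{DK1}.
\item The $c(\gamma)$ are the D4-D2-D0 indices of vertical branes on $Y$ \cite{GS,BCD}. By \eqref{e:Omega}, the Stokes constant is the total index of all such states which have charge $\gamma$ after Higgsing. It is this sum, rather than a large radius invariant of $X$, that yields $9984$ and that selects $362$ over $482$.
\item The Rademacher expansion gives $\Omega(\gamma)\sim4\pi\,|\Gamma/\Lambda|^{-1/2}\,Q^{-1}I_2(4\pi\sqrt Q)$. In particular, all but finitely many lattice points are singular, and the Stokes rays are dense.
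\end{itemize}

\section{Conclusions}\label{s:concl}

Given Inputs A and B, the limit of the topological string at each of the three hypergeometric K-points is governed by one modular form. This form determines the limiting amplitude at every genus, and its coefficients are all the Stokes constants of the limiting series.

Formula \eqref{e:main} also supplies a boundary condition for direct integration. Whenever $d$ divides $2g-2$, it fixes the coefficient of the most singular term of the holomorphic ambiguity at $z=\infty$, which the regularity condition of \cite{HKQ} leaves free.

Two questions remain open. To pass from the limiting series to the Borel plane at finite $z$, one needs bounds on the corrections in $\sigma$ which are uniform in the genus. And while \eqref{e:Omega} expresses the Stokes constants through DT invariants of $Y$, we have not identified them with DT invariants of $X$ for a stability condition near the K-point. We expect this identification to hold, with the differences from the large radius invariants accounted for by wall-crossing.

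\end{document}
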